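# A short proof of the Allen-Zhu–Liao–Yuan bounds for enclosing and inscribed balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen-Zhu, Liao and Yuan approximate the minimum enclosing ball in time $\widetilde O(nd+n\sqrt{d/\varepsilon})$ and the maximum inscribed ball in time $\widetilde O(md+m\sqrt d\,\alpha/\varepsilon)$. Both bounds rest on a long analysis of a stochastic saddle-point method. We change the point at which that method evaluates its gradient. The convergence proof then consists of one cancellation and one use of convexity. We obtain both running times in full, and also their saddle-point convergence inequality with its stated constants.

## 1. Results and previous proofs

Norms are Euclidean unless marked otherwise. As in [1], operations on reals, including exp and log, have unit cost. We take $m,n\ge2$ and $\varepsilon,\delta\in(0,1)$. The notation $\widetilde O$ hides polylogarithmic factors in $m,n,d,\alpha,1/\varepsilon,1/\delta$.

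The main result of [1] (Theorems 3.7 and 4.5, with Appendix C) is the following.

**Theorem 1.** *Each task below can be done with success probability at least $1-\delta$.*

*(a) Given $n$ points in $\mathbb R^d$, find an enclosing ball of radius at most $1+\varepsilon$ times the minimum, in time $\widetilde O(nd+n\sqrt{d/\varepsilon})$.*

*(b) Let $P\subset\mathbb R^d$ be a bounded intersection of $m$ given halfspaces, with $0\in P$. Let $\alpha$ be a given upper bound on the ratio of its circumradius to its inradius. Find a ball inside $P$ of radius at least $1-\varepsilon$ times the maximum, in time $\widetilde O(md+m\sqrt d\,\alpha/\varepsilon)$.*

### Previous proofs

I know of two published routes to these bounds.

* The original proof [1] extends the SPDC method of Zhang and Xiao [14] to the entropy geometry. It proves separate primal and dual proximal inequalities, using the Bregman three-point identity and Pinsker's inequality. It then splits the coupling error into four bilinear terms and applies Young's inequality three times. Its potential has four terms, involves two consecutive iterates, and needs a separate lower bound. Jin, Huang and Li [9] adapt this method to support vector machines.
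* Carmon, Jin, Sidford and Tian [6, 7] obtain the bounds when there are at least $d$ points or halfspaces, and improve them for sparse inputs. They avoid the random rotation used in [1]. Instead they use an outer extragradient loop, an inner variance-reduced mirror descent, iterate-dependent sampling, gradient clipping and local norms.

Carmon, Jambulapati, Jin and Sidford [8] give the incomparable bound $\widetilde O(nd+d/\varepsilon+nd^{2/3}\varepsilon^{-1/3})$ for (a), using ball-oracle acceleration and sketching.

### What is new

The contribution is a simpler proof. The whole convergence analysis is Lemma 2. It concerns a single loop with uniform sampling and constant step sizes, and its potential is a sum of two nonnegative terms. It needs no proximal inequality, three-point identity, Pinsker or Young inequality, or variance-reduced estimator. Beyond calculus and elementary probability, the paper uses only Hoeffding's inequality and the fast Walsh–Hadamard transform.

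Sections 2–4 prove Theorem 1. They do not need the assumption in [1, footnote 7] that no halfspace is redundant. Section 5, which is not needed for Theorem 1, derives the convergence inequality of [1, Theorem 2.2] from the same lemma.

### Credit for the ingredients

Softmax smoothing is due to Nesterov [12]. The rotation is due to Ailon and Chazelle [2], and its use for these problems to [1]. The order of the updates in (2) below is that of PURE-CD [3, 4]. Those papers work in Euclidean geometry, and their bounds depend on Euclidean column norms, which are too large here.

Paying for the quadratic error of one step with the progress of another is the principle of accelerated coordinate descent [10, 11, 13] and linear coupling [5]. Our iteration belongs to that family, but its auxiliary sequence is a free vector of $\mathbb R^m$ instead of a point of $\mathbb R^d$. As a result, a step costs $O(m)$ without the usual change of variables, and the initial potential has a bound independent of $b$. We invoke no convergence theorem from these papers.

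## 2. The one-step lemma

Let $A\in\mathbb R^{m\times d}$ have columns $A_1,\dots,A_d$, and let $b\in\mathbb R^m$. Let $h:\mathbb R^m\to\mathbb R$ be convex and differentiable, with

$$h(w+tA_i)\le h(w)+t\langle\nabla h(w),A_i\rangle+\tfrac12Lt^2\qquad\text{for all }w,t,i.\tag{1}$$

Let $x^\circ$ minimize $F(x)=h(Ax+b)+\frac12\|x\|^2$. Put $s^\circ=Ax^\circ+b$ and $y^\circ=\nabla h(s^\circ)$. The equation $\nabla F(x^\circ)=0$ says that $x^\circ=-A^{\mathsf T}y^\circ$. Subtract from $h$ its tangent at $s^\circ$:

$$D(s)=h(s)-h(s^\circ)-\langle y^\circ,s-s^\circ\rangle .$$

Then $D$ is convex and nonnegative, vanishes at $s^\circ$, and also satisfies (1).

Fix $\tau\in(0,1]$ and write $\rho=d\tau$. The algorithm keeps a pair $(x,s)\in\mathbb R^d\times\mathbb R^m$, initially $(0,0)$. One step draws $i\in\{1,\dots,d\}$ uniformly and sets

$$\begin{aligned}
w&=(1-\tau)s+\tau(Ax+b), &\qquad t&=-\frac{x_i+\langle A_i,\nabla h(w)\rangle}{1+\rho L},\\
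x^+&=x+te_i, & s^+&=w+\rho tA_i .
\end{aligned}\tag{2}$$

If we maintain $Ax+b$, a step costs $O(m)$ plus one evaluation of $\nabla h$.

**Lemma 2.** *Let $C=\rho+\frac12\rho^2L$. For every $(x,s)$,*

$$\mathbb E\big[D(s^+)+C\|x^+-x^\circ\|^2\big]\le(1-\tau)D(s)+(C-\tau)\|x-x^\circ\|^2 .$$

*Proof.* Put $u=x-x^\circ$ and $g=A^{\mathsf T}\nabla D(w)=A^{\mathsf T}\nabla h(w)+x^\circ$. The definition of $t$ reads $(1+\rho L)t=-(u_i+g_i)$. Apply (1) to $D$, and expand a square:

$$\begin{aligned}
D(s^+)-D(w)&\le\rho tg_i+\tfrac12\rho^2Lt^2=-\rho tu_i-Ct^2,\\
C\|u+te_i\|^2-C\|u\|^2&=2Ctu_i+Ct^2 .
\end{aligned}$$

When we add these lines, the terms in $t^2$ cancel. Since $2C-\rho=\rho(1+\rho L)$, what remains on the right is $-\rho u_i(u_i+g_i)$. Averaging over $i$ gives

$$\mathbb E\big[D(s^+)+C\|x^+-x^\circ\|^2\big]\le D(w)-\tau\langle\nabla D(w),Au\rangle+(C-\tau)\|u\|^2 .$$

Finally $w-\tau Au=(1-\tau)s+\tau s^\circ$, so convexity gives

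$$D(w)-\tau\langle\nabla D(w),Au\rangle\le D(w-\tau Au)\le(1-\tau)D(s).\qquad\square$$

## 3. A maximum of affine functions plus a square

From now on $h(s)=\mu\log\sum_je^{s_j/\mu}$ for some $\mu>0$. Its gradient is the probability vector proportional to $(e^{s_j/\mu})_j$, which takes time $O(m)$ to compute. Clearly

$$\max_js_j\le h(s)\le\max_js_j+\mu\log m.\tag{3}$$

The second derivative of $h$ in direction $v$ is $1/\mu$ times the variance of the entries of $v$ under $\nabla h(s)$. It is therefore at most $\|v\|_\infty^2/\mu$, and so

$$\max_{j,i}|A_{ji}|\le q/\sqrt d\quad\Longrightarrow\quad\text{(1) holds with }L=q^2/(d\mu).\tag{4}$$

Also $\langle y^\circ,s^\circ\rangle\le\max_js^\circ_j\le h(s^\circ)$, which gives

$$D(0)\le h(0)=\mu\log m.\tag{5}$$

**Proposition 3.** *Suppose the rows of $A$ have norm at most $1$, and let*

$$G(x)=\max_j(Ax+b)_j+\tfrac12\|x\|^2 .$$

*For $\eta\in(0,1]$, with probability at least $1-\delta$ we can find $x$ with $G(x)\le\min G+\eta$, in time*

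$$O\Big(md\log d+m\Big(d+\sqrt{d\,\eta^{-1}\log m\,\log(md/\delta)}\Big)\log\frac2{\eta\delta}\Big).$$

*Proof.* **Rotate.** Add zero columns so that $d$ is a power of two. Discarding the added coordinates at the end cannot increase $G$. Let $W$ be the $\pm1$ Walsh–Hadamard matrix, let $\xi$ be a vector of independent uniform signs, and set $U=\operatorname{diag}(\xi)W/\sqrt d$. This matrix is orthogonal and can be applied to a vector in time $O(d\log d)$. We may thus replace $A$ by $AU$ and multiply the answer by $U$.

Each entry of $\sqrt d\,AU$ has the form $\langle\xi,v\rangle$ with $\|v\|\le1$. Hoeffding's inequality states that $\Pr(|\langle\xi,v\rangle|>q)\le2e^{-q^2/2}$. By a union bound, the hypothesis of (4) holds with $q=\sqrt{2\log(4md/\delta)}$, except with probability $\delta/2$. Assume that it holds.

**Iterate.** Take $\mu=\eta/(2\log m)$, $L=q^2/(d\mu)$ and $\rho=1/(1+\sqrt L)$. Then

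$$1/\tau=d+q\sqrt{d/\mu},\qquad C=\rho+\tfrac12(1-\rho)^2=\tfrac12(1+\rho^2)\in[\tfrac12,1].\tag{6}$$

Since $C\le1$, Lemma 2 shows that each step multiplies the expectation of $D(s)+C\|x-x^\circ\|^2$ by at most $1-\tau$. The vector $-x^\circ=A^{\mathsf T}y^\circ$ is a convex combination of rows, so $\|x^\circ\|\le1$. With (5), the potential starts at no more than $3/2$. After $T$ steps, therefore,

$$\mathbb E\|x-x^\circ\|^2\le3e^{-\tau T}.$$

Take $T=\lceil\tau^{-1}\log(150/(\delta\eta^2))\rceil$. By Markov's inequality, $\|x-x^\circ\|\le\eta/5$ except with probability $\delta/2$. The maximum in $G$ is $1$-Lipschitz and $\|x^\circ\|\le1$, so in that case

$$G(x)\le G(x^\circ)+2\|x-x^\circ\|+\tfrac12\|x-x^\circ\|^2\le G(x^\circ)+\eta/2 .$$

By (3), $G(x^\circ)\le F(x^\circ)=\min F\le\min G+\eta/2$. The total time is $O(md\log d+mT)$. $\square$

## 4. Proof of Theorem 1

### (a) The enclosing ball

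We may assume that the points $v_1,\dots,v_n$ are not all equal. Translate and scale so that $v_1=0$ and $\max_j\|v_j\|=1$. The optimal radius $R$ is then at least $1/2$. Apply Proposition 3, with $\eta=\varepsilon/4\le\varepsilon R^2$, to

$$G(x)=\tfrac12\max_j\|x-v_j\|^2=\max_j\big(\tfrac12\|v_j\|^2-\langle v_j,x\rangle\big)+\tfrac12\|x\|^2 .$$

Within the claimed time it returns $x$ with $\max_j\|x-v_j\|^2\le R^2+2\eta\le(1+\varepsilon)^2R^2$. $\square$

### (b) The inscribed ball

Write $P=\{x:\langle a_j,x\rangle\le b_j\text{ for all }j\}$, where $\|a_j\|=1$ and $b_j\ge0$. Define the concave function

$$f(x)=\min_j\,(b_j-\langle a_j,x\rangle).$$

If $f(x)\ge0$, it is the radius of the largest ball in $P$ centered at $x$. Let $r=f(x^*)$ be its maximum. Since $0\in P$, every point of $P$ has norm at most $2\alpha r$.

We claim that for any guess $\beta>0$, with probability at least $1-\delta$ and in time $\widetilde O(md+m\sqrt d\,\alpha/\varepsilon)$, we can find $x$ with

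$$f(x)\ge\min(\beta,r)-\varepsilon\beta.\tag{7}$$

Rescale all lengths so that $\beta=\varepsilon/(4\alpha^2)$, and let $v=\min(\beta/r,1)\,x^*$. Concavity and $f(0)\ge0$ give $f(v)\ge\min(\beta,r)$. Also $\frac12\|v\|^2\le2\alpha^2\beta^2=\varepsilon\beta/2$. Apply Proposition 3 to $G=-f+\frac12\|\cdot\|^2$ with $\eta=\varepsilon\beta/2=\varepsilon^2/(8\alpha^2)$. Its output satisfies $f(x)\ge-G(x)\ge-G(v)-\eta$, which implies (7).

If we know some $\beta\in[r,cr]$ for a constant $c$, as [1, Theorem 3.7] assumes, then (7) with $\varepsilon/c$ in place of $\varepsilon$ finishes the proof.

**Finding $\beta$.** Follow a ray from $0$ through $x^*$ (any ray if $x^*=0$) to its last point $z$ in $P$. Then $x^*=\zeta z$ for some $\zeta\in[0,1]$. A constraint $j$ that is tight at $z$ satisfies

$$r\le b_j-\langle a_j,x^*\rangle=(1-\zeta)b_j\le b_j=\langle a_j,z\rangle\le2\alpha r .$$

So the list of all numbers $2^{-k}b_j$, with $b_j>0$ and $0\le k\le\lceil\log_2(2\alpha)\rceil$, has a member in $(r/2,r]$.

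Say that a guess $\beta$ *passes* if the procedure for (7), run with $\varepsilon=1/2$, returns $f(x)\ge\beta/2$. A guess $\beta\le r$ passes whenever the procedure succeeds, and a guess $\beta>2r$ never passes. Run binary search on the sorted list, moving up after a pass and down otherwise. If all calls succeed, the last passing guess lies in $(r/2,2r]$, and twice that guess lies in $[r,4r]$. There are only logarithmically many calls, and we divide $\delta$ among them. $\square$

## 5. The saddle-point inequality

Lemma 2 also gives the general convergence guarantee of [1]. Let $\lambda,\gamma>0$, let $\Delta_m$ be the probability simplex, and let $(x^\circ,y^\circ)$ now be the saddle point of

$$\max_{x\in\mathbb R^d}\min_{y\in\Delta_m}\ \tfrac1d\,y^{\mathsf T}(Ax+b)+\lambda\sum_jy_j\log y_j-\tfrac\gamma2\|x\|^2 .$$

As in line 1 of [1, Algorithm 1], assume that $|A_{ji}|\le q/\sqrt d$. Any valid $q>0$ may be used. For rows of norm at most $1$, the rotation of Section 3, repeated until it succeeds, provides $q=O(\sqrt{\log md})$ in expected time $O(md\log d)$. This is the preprocessing of [1].

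**Theorem 4.** *Put $\kappa=q/\sqrt{d\lambda\gamma}$, $N=d+\kappa$ and $\theta=1-1/N$. Then $T$ steps of (2), each costing $O(m)$, produce $(x_T,y_T)$ with*

$$\mathbb E\big[2\lambda(1+\kappa)\,\mathrm{KL}(y^\circ\|y_T)+\gamma N\|x_T-x^\circ\|^2\big]\le\theta^T\big(2\lambda(1+\kappa)\log m+\gamma N\|x^\circ\|^2\big),$$

*where $\mathrm{KL}(y\|y')=\sum_jy_j\log(y_j/y'_j)$.*

Inequality (2.3) of [1] is this inequality with the smaller coefficient $\gamma(d+\kappa/2)$ in place of $\gamma N$ on the left.

*Proof.* Put $z=-d\gamma x$, $b'=-d\gamma b$ and $\mu=d^2\gamma\lambda$. The stationarity equations of the saddle point become

$$z^\circ=-A^{\mathsf T}y^\circ,\qquad y^\circ=\nabla h(Az^\circ+b').$$

These are the equations of Section 2 for the data $(A,b')$. Run (2) on $(z,s)$ with these data, and output $x=-z/(d\gamma)$ and $y=\nabla h(s)$. Since $\mu\log y_j=s_j-h(s)$, we have $D(s)=\mu\,\mathrm{KL}(y^\circ\|y)$.

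Let $c=N/(2+2\kappa)$. The expression inside the expectation is a constant multiple of $D(s)+c\|z-z^\circ\|^2$. By (5), it suffices to contract this quantity by $\theta$ per step in expectation. By (4) we may take $L=\kappa^2/d^2$, so $C=C(\tau)=d\tau+\frac12\kappa^2\tau^2$. Lemma 2 gives the contraction for any $\tau$ with

$$1/N\le\tau\le1,\qquad C(\tau)\ge c,\qquad C(\tau)-\tau\le\theta c .$$

If $d=1$, then $c=\frac12$, and $\tau=1/N$ works: $C=\frac12(1+\tau^2)$ and $C-\tau=\frac12\theta^2$.

If $d\ge2$, choose $\tau>0$ with $C(\tau)=c$. Then $\tau\le c/d\le\frac12$, and it remains to check that $\tau\ge c/N$ and $\tau\ge1/N$. Both follow because $C$ is increasing and, with $p=d/N$,

$$C(c/N)\le\frac{d+\kappa/4}{2+2\kappa}\le c,\qquad C(1/N)=\frac{1+p^2}2\le\frac1{2-p}=\frac N{d+2\kappa}\le c .$$

Here we used $(1+p^2)(2-p)=2-p(1-p)^2\le2$. $\square$

### Relation to the original iteration

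Written in terms of the log-weights $s$, the iteration of [1] is (2) with different step sizes and one further difference. In place of $\nabla h(w)$ it uses the extrapolated vector $y_k+\theta(y_k-y_{k-1})$. That extrapolation produces the lagged cross terms in the original proof, and removing it makes the cancellation in Lemma 2 possible.

Some change is necessary if one wants the stated constants. The display before (A.6) in [1] applies Lemma A.2 of that paper with the arguments of the divergence interchanged, and (2.3) can fail for the iteration as printed.

For an example, take $A=0$, $b=-d\lambda(\log m)e_1$, and $\lambda\gamma$ such that $\kappa=d$. The printed iteration gives $y_k\propto(m^{1-\omega^k},1,\dots,1)$, where $\omega=2d/(2d+1)>\theta$. Since $y^\circ_1\ge\frac12$ and $(y_k)_1\le m^{-\omega^k}$,

$$\mathrm{KL}(y^\circ\|y_k)\ge\tfrac12\omega^k\log m-\log2 .$$

Fix $k$ with $\omega^k>2\theta^k$. For large $m$, the right side exceeds the bound $\theta^k\log m$ asserted by (2.3). This is only a matter of constants and does not affect Theorem 1. Theorem 4 shows that iteration (2) attains the stated constants.

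## References

1. Z. Allen-Zhu, Z. Liao, Y. Yuan. Optimization algorithms for faster computational geometry. ICALP 2016. arXiv:1412.1001.
2. N. Ailon, B. Chazelle. The fast Johnson–Lindenstrauss transform and approximate nearest neighbors. *SIAM J. Comput.* 39 (2009).
3. A. Alacaoglu, O. Fercoq, V. Cevher. Random extrapolation for primal-dual coordinate descent. ICML 2020. arXiv:2007.06528.
4. A. Alacaoglu, V. Cevher, S. J. Wright. On the complexity of a practical primal-dual coordinate method. arXiv:2201.07684.
5. Z. Allen-Zhu, L. Orecchia. Linear coupling: an ultimate unification of gradient and mirror descent. ITCS 2017.
6. Y. Carmon, Y. Jin, A. Sidford, K. Tian. Variance reduction for matrix games. NeurIPS 2019. arXiv:1907.02056.
7. Y. Carmon, Y. Jin, A. Sidford, K. Tian. Coordinate methods for matrix games. FOCS 2020. arXiv:2009.08447.
8. Y. Carmon, A. Jambulapati, Y. Jin, A. Sidford. A whole new ball game: a primal accelerated method for matrix games and minimizing the maximum of smooth functions. SODA 2024. arXiv:2311.10886.
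9. Y. Jin, L. Huang, J. Li. SVM via saddle point optimization: new bounds and distributed algorithms. arXiv:1705.07252.
10. Y. T. Lee, A. Sidford. Efficient accelerated coordinate descent methods and faster algorithms for solving linear systems. FOCS 2013.
11. Q. Lin, Z. Lu, L. Xiao. An accelerated randomized proximal coordinate gradient method and its application to regularized empirical risk minimization. *SIAM J. Optim.* 25 (2015).
12. Yu. Nesterov. Smooth minimization of non-smooth functions. *Math. Program.* 103 (2005).
13. Yu. Nesterov. Efficiency of coordinate descent methods on huge-scale optimization problems. *SIAM J. Optim.* 22 (2012).
14. Y. Zhang, L. Xiao. Stochastic primal-dual coordinate method for regularized empirical risk minimization. ICML 2015.
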